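\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\brho}{\bar\rho}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\smax}{smax}
\DeclareMathOperator{\pen}{pen}

\title{Optimal Single-Loop Algorithms for Difference of Max-Structured\\ Weakly Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
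\maketitle

\begin{abstract}
We determine, up to universal constants, the oracle complexity of finding a nearly $\eps$-critical point of $\max_{y}\phi(x,y)-\max_{z}\psi(x,z)$, where $\phi,\psi$ are non-smooth, weakly convex in $x$ and concave in $y,z$. Hu, Qi, Lu and Yang proved an $O(\eps^{-4})$ rate for their single-loop method SMAG under strong concavity and partial smoothness. We show that a variant of SMAG needs neither assumption. It takes $O(\mu^{-1}\eps^{-4})$ iterations under $\mu$-strong concavity and $O(\eps^{-6})$ iterations under concavity alone. For all sufficiently small $\eps$ we prove a lower bound that matches in every problem parameter. It holds for arbitrary randomized algorithms, with exact subgradients and parallel queries, and already for $\psi=0$. In particular, $\eps^{-6}$ is the optimal rate for non-smooth weakly-convex-concave min-max optimization even without noise.
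\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{dmax}
\min_{x\in\R^{d_x}}\Big\{F(x):=\max_{y\in\Y}\phi(x,y)-\max_{z\in\Z}\psi(x,z)\Big\},
\end{equation}
where $\Y,\Z$ are compact convex sets and $\phi,\psi$ are weakly convex in $x$ and concave in the second argument. Hu, Qi, Lu and Yang \cite{smag} introduced it under the name DMax optimization. Singleton sets $\Y,\Z$ give difference-of-weakly-convex (DWC) optimization, and $\psi=0$ gives weakly-convex-concave min-max optimization.

The main theorem of \cite{smag} states that the single-loop method SMAG finds a nearly $\eps$-critical point in $O(\eps^{-4})$ iterations. It leaves three questions. 1) It assumes that $\nabla_y\phi$ and $\nabla_z\psi$ exist and are $L$-Lipschitz in $x$. Is this needed? 2) It assumes $\mu$-strong concavity, and its explicit bound \cite[Theorem A.2]{smag} grows as $\mu^{-8}$ when $\mu\to0$ with the other parameters fixed. What is the correct dependence, and what happens at $\mu=0$? 3) Can any method, with any number of loops, do better?

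One formula answers all three. Let $\rho$ be the weak convexity modulus, $\Delta$ the initial gap, $D$ the dual diameter, and $M_x^2,M_y^2$ the second moments of the primal and dual stochastic subgradients. We allow $\mu=0$ and $L=\infty$, and define
\begin{equation}\label{rate}
\bmu=\max\Big\{\mu,\frac{\eps^2}{\rho D^2}\Big\},\qquad
\brho=\min\Big\{\rho,\frac{L^2}{\bmu}\Big\},\qquad
\N(\eps)=\frac{\Delta}{\eps^4}\Big(\rho M_x^2+\frac{\brho^{\,2}M_y^2}{\bmu}\Big).
\end{equation}
For all sufficiently small $\eps$, the complexity of \eqref{dmax} is $\Theta(\N(\eps))$.

\textbf{Contributions.}
\begin{itemize}[leftmargin=*]
\item We prove that SMAG, with separate primal and dual step sizes and a small dual regularizer, converges in $O(\N(\eps))$ iterations. It uses one stochastic subgradient of each component per iteration, and the bound has no logarithmic factors (Theorem~\ref{upper}).
\item We prove that every randomized algorithm needs $\Omega(\N(\eps))$ rounds of queries, even with an exact oracle (Theorem~\ref{lower}). The term $\rho\Delta M_x^2\eps^{-4}$ is due to Li and Pan \cite{lipan}. The second term, which contains all dependence on $\mu$, $L$, $D$ and $M_y$, is the new part.
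\item The hard instances satisfy the partial smoothness assumption of \cite{smag}. Hence we also obtain the exact complexity under the assumptions of that paper, and we show that its $\eps^{-4}$ rate cannot be extended to the merely concave case.
\end{itemize}

\section{Related Work}
\begin{table}[t]
\centering
\caption{Stochastic methods for max-structured problems. Only the dependence on $\eps$ and, where shown, on $\mu\to0$ is displayed. $^*$Requires a special structure in $y$. $^\dagger$Assumes bounded variance instead of bounded second moments.}
\smallskip\small
\begin{tabular}{llllll}
\toprule
Method & Problem & Smoothness & Strongly concave & Concave & Loops\\
\midrule
PG-SMD \cite{rafique} & min-max & none & $O(\eps^{-4})^*$ & $O(\eps^{-6})$ & Double\\
Epoch-GDA \cite{yan} & min-max & none & $\widetilde O(\eps^{-4})$ & -- & Double\\
SPDE$^\dagger$ \cite{spde} & min-max & full & $O(\mu^{-1}\eps^{-4})$ & $O(\eps^{-6})$ & Single\\
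SMAG \cite{smag} & DMax & partial & $O(\mu^{-8}\eps^{-4})$ & -- & Single\\
Theorem~\ref{upper} & DMax & none & $O(\mu^{-1}\eps^{-4})$ & $O(\eps^{-6})$ & Single\\
\midrule
Theorem~\ref{lower} & min-max & partial & $\Omega(\mu^{-1}\eps^{-4})$ & $\Omega(\eps^{-6})$ & Any\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Stochastic DWC and Min-Max Optimization.}
Moreau envelopes were used to analyze stochastic weakly convex minimization in \cite{dd}, and differences of envelopes were used for DWC problems in \cite{sunsun,yao,smag}. For non-smooth min-max problems, double-loop methods reach $\widetilde O(\eps^{-4})$ under strong concavity \cite{yan} and $O(\eps^{-6})$ under concavity \cite{rafique}. For smooth problems, the rates $O(\mu^{-1}\eps^{-4})$ and $O(\eps^{-6})$ were obtained with two loops in \cite{sapd} and recently with one loop in \cite{spde}. Our algorithm and the outline of its analysis come from \cite{smag}. Dual regularization is standard, and the $\sqrt{\rho/\mu}$ sensitivity bound contained in Lemma~\ref{stab} is known for smooth problems; see, e.g., \cite{spde}.

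\textbf{Lower Bounds.}
For Lipschitz weakly convex minimization, Li and Pan \cite{lipan} proved the bound $\Omega(\rho\Delta M_x^2\eps^{-4})$ for randomized algorithms with an exact oracle. Their condition on $\Delta$ is essentially the logarithmic condition in \eqref{range} below. Liu \cite{liu} treats parallel algorithms, and \cite{gaps} studies large gaps with a construction that, like our Lemma~\ref{tails}, uses nested coordinate sets. None of these problems has a dual variable. We include a short proof of the primal term only because we need it for near-criticality.

For smooth stochastic min-max problems, bounds of order $\mu^{-1}\eps^{-4}$ \cite{zwy,zhou} and $\eps^{-6}$ \cite{wgy} were proved recently; the last is for zero-respecting algorithms. These bounds come from oracle noise. With exact gradients the smooth rates drop to $\widetilde O(\mu^{-1/2}\eps^{-2})$ and $\widetilde O(\eps^{-3})$ \cite{ljj}. Our bound needs no noise and places no restriction on the algorithm. Our construction borrows max-affine chains from \cite{ny}, the placement of a dual block between consecutive primal coordinates from \cite{ltzj,zhang21}, and random embeddings with a radial modification from \cite{carmon,dg}.

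\section{Preliminaries}
\textbf{Notations.} Write $\Phi(x)=\max_{y\in\Y}\phi(x,y)$ and $\Psi(x)=\max_{z\in\Z}\psi(x,z)$. Norms are Euclidean, $P_\Y$ is the projection onto $\Y$, $t_+=\max\{t,0\}$, and vector inequalities are coordinatewise. The letters $c,C$ denote positive universal constants that may change between occurrences, and $a\lesssim b$ means $a\le Cb$. A function $f$ is $\rho$-weakly convex if $f+\frac\rho2\|\cdot\|^2$ is convex. Finite weakly convex functions are locally Lipschitz and regular, so the sum, maximum and smooth chain rules for $\partial f$ hold with equality \cite[Chapter 10]{rw}.

We fix $\gamma=1/(2\rho)$. For a $\rho$-weakly convex $f$, let $f_\gamma(x)=\min_u\{f(u)+\rho\|u-x\|^2\}$, with minimizer $\prox_{\gamma f}(x)$. It is known \cite{dd} that
\[
\nabla f_\gamma(x)=2\rho\,(x-\prox_{\gamma f}(x))\in\partial f(\prox_{\gamma f}(x)).
\]
Following \cite{sunsun,yao,smag}, set $F_\gamma=\Phi_\gamma-\Psi_\gamma$.

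\begin{definition}
A random point $\hat x$ is \textbf{nearly $(\delta,\eps)$-critical} if there are random $x',x''$ and $g\in\partial\Phi(x')-\partial\Psi(x'')$ with $\E\|g\|\le\eps$, $\E\|\hat x-x'\|\le\delta$ and $\E\|\hat x-x''\|\le\delta$.
\end{definition}
The case $\delta=\eps$ is the nearly $\eps$-critical point of \cite{yao,smag}. We use the scale-invariant choice $\delta=\eps/\rho$. This is at least as strong when $\rho\ge1$, which can be arranged by increasing $\rho$.

Let $p=\prox_{\gamma\Phi}(x)$ and $q=\prox_{\gamma\Psi}(x)$. Then $\nabla F_\gamma(x)=2\rho(q-p)\in\partial\Phi(p)-\partial\Psi(q)$. The triangle inequality therefore gives
\begin{equation}\label{crit}
\E\big[\|\nabla F_\gamma(x)\|^2+\rho^2\|u-p\|^2\big]\le\eps^2/4\quad\Longrightarrow\quad u\text{ is nearly $(\eps/\rho,\eps)$-critical.}
\end{equation}

\section{Algorithms and Convergence}
As in \cite{smag}, the variables $u_t,v_t$ track the two proximal points of $x_t$, and $y_t,z_t$ track the corresponding maximizers. Algorithm~\ref{alg} differs from the original in four ways. The primal and dual step sizes are separate. The dual steps are regularized with a weight $\lambda\ge0$. The schedule begins with a warm-up during which $x_t$ does not move. Finally, $G_t$ is formed from the current iterates.

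\begin{algorithm}[t]
\caption{SMAG with separate step sizes}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $u_0=v_0=x_0$, $y_0\in\Y$, $z_0\in\Z$; parameters $\rho,\bmu,\lambda,T$; step sizes $a_t,b_t,\eta_t$.
\FOR{$t=0,\dots,2T-1$}
\STATE $u_{t+1}=u_t-\frac{a_t}{\rho}\big(\tilde\partial_x\phi(u_t,y_t)+2\rho(u_t-x_t)\big)$
\STATE $y_{t+1}=P_\Y\big(y_t+\frac{b_t}{\bmu}(\tilde\partial_y\phi(u_t,y_t)-\lambda(y_t-y_0))\big)$
\STATE $v_{t+1}=v_t-\frac{a_t}{\rho}\big(\tilde\partial_x\psi(v_t,z_t)+2\rho(v_t-x_t)\big)$
\STATE $z_{t+1}=P_\Z\big(z_t+\frac{b_t}{\bmu}(\tilde\partial_z\psi(v_t,z_t)-\lambda(z_t-z_0))\big)$
\STATE $G_t=2\rho(v_t-u_t)$, \quad $x_{t+1}=x_t-\eta_tG_t$
\ENDFOR
\STATE \textbf{return} $(x_{\bar t},u_{\bar t},v_{\bar t})$ with $\bar t$ uniform on $\{T,\dots,2T-1\}$
\end{algorithmic}
\end{algorithm}

\textbf{DWC Optimization.} When there are no dual variables, lines 4 and 6 are omitted.

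\textbf{Min-Max Optimization.} When $\psi=0$, lines 5 and 6 can be replaced by the exact choice $v_t=x_t$.

\subsection{Convergence Analysis}
\begin{assumption}\label{ass}
Let $\rho,D,\Delta>0$, $\mu\ge0$ and $L\in(0,\infty]$. The following hold for $(\phi,\Y)$ and likewise for $(\psi,\Z)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\phi$ is continuous and $\phi(\cdot,y)$ is $\rho$-weakly convex.
\item $\phi(x,\cdot)$ is $\mu$-strongly concave (concave if $\mu=0$), and $\Y$ has diameter at most $D$.
\item If $L<\infty$, then $|\phi(x,y)-\phi(x',y)-\phi(x,y')+\phi(x',y')|\le L\|x-x'\|\|y-y'\|$.
\item $F_\gamma(x_0)-\inf F_\gamma\le\Delta$.
\item Conditionally on the past, the mean of $\tilde\partial_x\phi(x,y)$ is a subgradient of $\phi(\cdot,y)$ at $x$, and the mean of $\tilde\partial_y\phi(x,y)$ is a supergradient of $\phi(x,\cdot)$ at $y$. Their conditional second moments are at most $M_x^2$ and $M_y^2$.
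\end{enumerate}
\end{assumption}
With $\mu=0$ and $L=\infty$, no strong concavity or smoothness is assumed. If $\nabla_y\phi(\cdot,y)$ is $L$-Lipschitz, as in \cite{smag}, then (iii) follows by integrating from $y'$ to $y$. By (v), the functions $\phi(\cdot,y)$ are $M_x$-Lipschitz.

Given $\eps>0$, take $\bmu,\brho$ from \eqref{rate} and put
\[
\lambda=\bmu-\mu,\qquad\theta=\frac{\brho}{\rho}\in(0,1],\qquad n_x=16+\frac{M_x^2}{\eps^2},\qquad n_y=1+\frac{\brho M_y^2}{\bmu\eps^2}.
\]
Let $\hat\phi(x,y)=\phi(x,y)-\frac\lambda2\|y-y_0\|^2$, and define $\hat\psi,\hat\Phi,\hat\Psi,\hat F_\gamma$ accordingly. The function
\[
\ell_x(u,y)=\hat\phi(u,y)+\rho\|u-x\|^2
\]
is $\rho$-strongly convex in $u$ and $\bmu$-strongly concave in $y$. It has a unique saddle point $(p(x),s(x))$, and $p(x)=\prox_{\gamma\hat\Phi}(x)$. Although the maximizer of $\hat\phi(x,\cdot)$ need not be Lipschitz in $x$, the dual part of the saddle point always is. This is why smoothness can be dropped.

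\begin{lemma}\label{stab}
Under Assumption~\ref{ass}, $\|p(x)-p(x')\|\le2\|x-x'\|$ and $\bmu\|s(x)-s(x')\|^2\le4\theta\rho\|x-x'\|^2$.
\end{lemma}

The optimal dependence on $L$ comes from giving the dual error the weight $\theta$. Define
\[
U_t=\rho\|u_t-p(x_t)\|^2,\qquad Y_t=\theta\bmu\|y_t-s(x_t)\|^2.
\]
Let $U_t^+,Y_t^+$ be the same expressions with $u_{t+1},y_{t+1}$ in place of $u_t,y_t$, and with $x_t$ unchanged. Write $\E_t$ for the expectation given the first $t$ iterations.

\begin{lemma}\label{step}
Under Assumption~\ref{ass}, if $0<a_t\le1/16$ and $b_t>0$, then
\[
\E_t\Big[\frac{U_t^+}{a_t}+\frac{Y_t^+}{b_t}\Big]\le\frac{U_t}{a_t}+\frac{Y_t}{b_t}-\frac{U_t+Y_t}{2}+(8a_tn_x+2b_tn_y)\frac{\eps^2}{\rho}.
\]
\end{lemma}
Both lemmas also hold for $\psi$. Together with a descent inequality for $\hat F_\gamma$, they give our first main result.

\begin{theorem}\label{upper}
Suppose that Assumption~\ref{ass} holds, $\eps>0$, and
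\[
T\ge\Big(1+\frac{\rho\Delta}{\eps^2}\Big)n_x+\Big(1+\frac{\brho\Delta}{\eps^2}\Big)n_y.
\]
For $t<T$ let $a_t=b_t=4/(t+64)$ and $\eta_t=0$. For $t\ge T$ let $a_t=1/n_x$, $b_t=1/n_y$ and $\eta_t=\eta:=1/(80\rho\max\{n_x,\theta n_y\})$. Then Algorithm~\ref{alg} satisfies
\[
\E\big[\|\nabla F_\gamma(x_{\bar t})\|^2+\rho^2\|u_{\bar t}-\prox_{\gamma\Phi}(x_{\bar t})\|^2+\rho^2\|v_{\bar t}-\prox_{\gamma\Psi}(x_{\bar t})\|^2\big]\le C\eps^2.
\]
Consequently, if $\eps^2\le\min\{M_x^2,\brho\Delta\}$, the algorithm run with tolerance $c\eps$ finds a nearly $(\eps/\rho,\eps)$-critical point in $O(\N(\eps))$ iterations.
\end{theorem}

\subsection{Lower Bound}
We give the algorithm much more information than Assumption~\ref{ass}(v) does. It knows all parameters, the dimensions and the dual sets. In each \emph{round} it submits $B$ points of $\R^{d_x}\times\Y$, where $B$ is arbitrary but independent of the dimension. For each point it receives the germ of $\phi$, which determines the value and all sub- and supergradients there. Its queries and its output $\hat x$ may be arbitrary measurable functions of the earlier answers and a random seed.

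\begin{theorem}\label{lower}
There are universal constants $c_0,c_1>0$ with the following property. Suppose that
\begin{equation}\label{range}
\eps^2\le c_0\min\Big\{\brho\Delta,\ L^2D^2,\ \frac{M_x^2}{\log(2+\rho\Delta/\eps^2)}\Big\}.
\end{equation}
For every algorithm using at most $c_1\N(\eps)$ rounds, there is an instance of Assumption~\ref{ass} with $\psi=0$ and exact subgradients on which $\hat x$ is not nearly $(c_1\sqrt{\Delta/\rho},\eps)$-critical. In particular, $\hat x$ is not nearly $(\eps/\rho,\eps)$-critical, and $\E\|\nabla F_\gamma(\hat x)\|>\eps$.

The instance is differentiable in $y$, the map $\nabla_y\phi(\cdot,y)$ is $L$-Lipschitz, and $F(x_0)-\inf F\le\Delta$.
\end{theorem}

The distance $c_1\sqrt{\Delta/\rho}$ does not shrink with $\eps$. For fixed parameters with $M_x>0$, condition \eqref{range} holds for all sufficiently small $\eps$. Evaluating \eqref{rate} gives the following.

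\begin{corollary}\label{opt}
Fix the parameters of Assumption~\ref{ass}, with $M_x>0$. For all sufficiently small $\eps$, the complexity of finding a nearly $(\eps/\rho,\eps)$-critical point of \eqref{dmax} is
\[
\Theta\Big(\frac{\rho\Delta M_x^2}{\eps^4}+\min\Big\{\frac{\rho^2}{\mu},\frac{L^4}{\mu^3}\Big\}\frac{\Delta M_y^2}{\eps^4}\Big)\ \text{ if }\mu>0,
\qquad
\Theta\Big(\frac{\rho\Delta M_x^2}{\eps^4}+\frac{\rho^3\Delta D^2M_y^2}{\eps^6}\Big)\ \text{ if }\mu=0.
\]
The same holds for min-max problems, and with exact or stochastic oracles. Algorithm~\ref{alg} attains these rates.
\end{corollary}

\section{Applications}
Let $f_1,\dots,f_m$ be bounded, Lipschitz, weakly convex losses, and let $\Y_k=\{y\in[0,1]^m:\sum_iy_i=k\}$. The sum of the $k$ largest losses is $\max_{y\in\Y_k}\sum_iy_if_i(x)$, and $k=1$ gives worst-group robust learning. For $k<l$, the sum of the losses ranked $k+1$ to $l$ is the difference of two such maxima. Objectives of this form arise in partial AUC maximization \cite{yao}. They are linear in the dual variables, so the theorem of \cite{smag} does not apply, while Theorem~\ref{upper} gives a single-loop $O(\eps^{-6})$ guarantee. We report no experiments.

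\section{Conclusion}
A single-loop method is optimal for DMax optimization in every problem parameter, with or without strong concavity and partial smoothness. Three limitations remain. The step sizes use the problem parameters. The lower bound requires high dimension. We also make no optimality claim outside \eqref{range}, for example when $\rho\Delta/\eps^2$ is more than exponentially large in $M_x^2/\eps^2$.

\begin{thebibliography}{99}\small
\bibitem{carmon} Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.}, 2020.
\bibitem{dd} D. Davis, D. Drusvyatskiy. Stochastic model-based minimization of weakly convex functions. \emph{SIAM J. Optim.}, 2019.
\bibitem{dg} J. Diakonikolas, C. Guzm\'an. Lower bounds for parallel and randomized convex optimization. \emph{JMLR}, 2020.
\bibitem{smag} Q. Hu, Q. Qi, Z. Lu, T. Yang. Single-loop stochastic algorithms for difference of max-structured weakly convex functions. \emph{NeurIPS}, 2024. arXiv:2405.18577.
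\bibitem{gaps} Large initial gaps in weakly convex optimization. arXiv:2612.06342, 2026.
\bibitem{ltzj} H. Li, Y. Tian, J. Zhang, A. Jadbabaie. Complexity lower bounds for nonconvex-strongly-concave min-max optimization. \emph{NeurIPS}, 2021.
\bibitem{lipan} J. Li, S. Pan. Optimal oracle complexity for weakly convex optimization. arXiv:2608.03246, 2026.
\bibitem{ljj} T. Lin, C. Jin, M. I. Jordan. Near-optimal algorithms for minimax optimization. \emph{COLT}, 2020.
\bibitem{liu} K. Liu. Randomized parallel complexity of weakly convex optimization. arXiv:2611.07675, 2026.
\bibitem{ny} A. Nemirovski, D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{rafique} H. Rafique, M. Liu, Q. Lin, T. Yang. Weakly-convex-concave min-max optimization: provable algorithms and applications in machine learning. arXiv:1810.02060.
\bibitem{rw} R. T. Rockafellar, R. J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.
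\bibitem{sunsun} K. Sun, X. A. Sun. Algorithms for difference-of-convex programs based on difference-of-Moreau-envelopes smoothing. \emph{INFORMS J. Optim.}, 2023.
\bibitem{wgy} Q. Wu, Z. Gu, J. Yang. Lower bounds for nonconvex-concave minimax optimization. arXiv:2609.14233, 2026.
\bibitem{yan} Y. Yan, Y. Xu, Q. Lin, W. Liu, T. Yang. Optimal epoch stochastic gradient descent ascent methods for min-max optimization. \emph{NeurIPS}, 2020.
\bibitem{yao} Y. Yao, Q. Lin, T. Yang. Large-scale optimization of partial AUC in a range of false positive rates. \emph{NeurIPS}, 2022.
\bibitem{spde} H. Zhang, M. Zhang, Z. Xu, Y.-H. Dai. Single-loop stochastic projected damped extragradient methods for nonconvex--(strongly) concave minimax optimization. arXiv:2609.21747, 2026.
\bibitem{zwy} S. Zhang, Q. Wu, J. Yang. Tight lower bounds for stochastic nonconvex-strongly-concave minimax optimization. arXiv:2609.35206, 2026.
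\bibitem{zhang21} S. Zhang, J. Yang, C. Guzm\'an, N. Kiyavash, N. He. The complexity of nonconvex-strongly-concave minimax optimization. \emph{UAI}, 2021.
\bibitem{sapd} X. Zhang, N. S. Aybat, M. G\"urb\"uzbalaban. SAPD+: an accelerated stochastic method for nonconvex-concave minimax problems. \emph{NeurIPS}, 2022.
\bibitem{zhou} Q. Zhou. Tight stochastic condition-number dependence in nonconvex-strongly-concave minimax optimization. arXiv:2609.30877, 2026.
\end{thebibliography}

\appendix
\section{Convergence Analysis}
For $(p,s)=(p(x),s(x))$, strong convexity and strong concavity give
\begin{equation}\label{saddle}
\ell_x(u,s)-\ell_x(p,s)\ge\frac\rho2\|u-p\|^2,\qquad\ell_x(p,s)-\ell_x(p,y)\ge\frac{\bmu}2\|y-s\|^2.
\end{equation}
Note that $\lambda\le\bmu$ and $\lambda\rho D^2\le\eps^2$. The regularized dual estimator $\tilde\partial_y\phi(u,y)-\lambda(y-y_0)$ has second moment at most $\hat M^2:=2M_y^2+2\lambda^2D^2$, and
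\begin{equation}\label{mhat}
\frac{\theta\hat M^2}{\bmu}\le\frac2\rho\Big(\frac{\brho M_y^2}{\bmu}+\eps^2\Big)=\frac{2n_y\eps^2}{\rho}.
\end{equation}
Since $\hat\Phi$ is $M_x$-Lipschitz, we have $2\rho\|p(x)-x\|\le M_x$. Also, $\hat\phi$ satisfies Assumption~\ref{ass}(iii) with the same $L$.

\subsection{Proof of Lemma~\ref{stab}}
Let $(p,s)$ and $(p',s')$ be the saddle points for $x$ and $x'$. Add the four inequalities given by \eqref{saddle}, at $x$ with $(u,y)=(p',s')$ and at $x'$ with $(u,y)=(p,s)$. The values of $\hat\phi$ cancel, leaving
\[
\rho\|p-p'\|^2+\bmu\|s-s'\|^2\le\ell_x(p',s)-\ell_x(p,s')+\ell_{x'}(p,s')-\ell_{x'}(p',s)=2\rho\langle p-p',x-x'\rangle.
\]
Hence $\|p-p'\|\le2\|x-x'\|$ and $\bmu\|s-s'\|^2\le\rho\|x-x'\|^2$. This settles the case $\theta=1$.

If $\theta<1$, then $L^2=\theta\rho\bmu$. The second inequality of \eqref{saddle}, used at $x$ and at $x'$, gives
\[
\bmu\|s-s'\|^2\le\hat\phi(p,s)-\hat\phi(p,s')+\hat\phi(p',s')-\hat\phi(p',s)\le L\|p-p'\|\|s-s'\|.
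\]
Thus $\bmu\|s-s'\|^2\le(4L^2/\bmu)\|x-x'\|^2=4\theta\rho\|x-x'\|^2$.\qed

\subsection{Proof of Lemma~\ref{step}}
Drop the index $t$, write $\ell=\ell_x$ and $(p,s)=(p(x),s(x))$, and set
\[
X=\ell(p,y)-\ell(u,y)+\ell(u,s)-\ell(p,s).
\]
Let $g=\tilde\partial_x\phi(u,y)+2\rho(u-x)$ and $h=\tilde\partial_y\phi(u,y)-\lambda(y-y_0)$. Strong convexity and strong concavity give
\begin{align*}
\langle\E_tg,p-u\rangle&\le\ell(p,y)-\ell(u,y)-\tfrac\rho2\|u-p\|^2,\\
\langle\E_th,y-s\rangle&\le\ell(u,y)-\ell(u,s)-\tfrac{\bmu}2\|y-s\|^2.
\end{align*}
Combining these with the two inequalities of \eqref{saddle}, respectively, yields
\begin{equation}\label{inner}
\langle\E_tg,p-u\rangle\le X-U,\qquad\langle\E_th,y-s\rangle\le-X-\bmu\|y-s\|^2.
\end{equation}
Splitting $u-x=(p-x)+(u-p)$ shows that $\E_t\|g\|^2\le8M_x^2+8\rho U$. Now expand the squares in the two updates, using that $P_\Y$ is nonexpansive and $s\in\Y$:
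\begin{align*}
\E_tU^+/a&\le U/a+2X-2U+8aU+8aM_x^2/\rho,\\
\E_tY^+/b&\le Y/b-2\theta X-2Y+b\,\theta\hat M^2/\bmu.
\end{align*}
In the sum, $X$ appears as $2(1-\theta)X$, which vanishes if $\theta=1$. If $\theta<1$, then $L^2=\theta\rho\bmu$, and Assumption~\ref{ass}(iii) gives $|X|\le L\|u-p\|\|y-s\|=\sqrt{UY}$. In both cases $2(1-\theta)X\le U+Y$. The claim follows from $8a\le1/2$, $M_x^2\le n_x\eps^2$ and \eqref{mhat}.\qed

\subsection{Proof of Theorem~\ref{upper}}
Put $W_t=U_t+Y_t$, and let $W_t'$ be the same quantity for $\psi$. All iterates have finite second moments, by induction on $t$.

\emph{Warm-up.} Let $S=(8n_x+2n_y)\eps^2/\rho$. We have $U_0\le M_x^2/(4\rho)$. The second inequality of \eqref{inner}, taken at $u=p(x_0)$ where $X=0$, gives $\bmu\|y_0-s(x_0)\|\le\hat M$. By \eqref{mhat}, $W_0\le S$. For $t<T$ the center does not move, so Lemma~\ref{step} with $k=t+64$ reads
\[
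\E W_{t+1}\le(1-2/k)\,\E W_t+16S/k^2.
\]
Induction gives $\E W_t\le64S/(t+64)$. Since $T\ge n_x+n_y$, we obtain $\rho\,\E W_T\le512\eps^2$.

\emph{Tracking.} Let $t\ge T$. For $\kappa\in(0,1)$, any vectors satisfy $\|\alpha\|^2\ge(1-\kappa)\|\alpha+\beta\|^2-\|\beta\|^2/\kappa$. Apply this with $\kappa=1/(4n_x)$ to $U_t^+$ and with $\kappa=1/(4n_y)$ to $Y_t^+$. By Lemma~\ref{stab},
\[
n_xU_t^++n_yY_t^+\ge V_{t+1}-16\rho\eta^2(n_x^2+\theta^2n_y^2)\|G_t\|^2\ge V_{t+1}-\frac{\|G_t\|^2}{200\rho},
\]
where $V_t:=n_xU_t+n_yY_t-W_t/4$ lies in $[0,TW_t]$. Lemma~\ref{step} now gives
\[
\E V_{t+1}\le\E V_t-\frac14\E W_t+\frac{10\eps^2}{\rho}+\frac{\E\|G_t\|^2}{200\rho}.
\]
Average over $t=T,\dots,2T-1$ and add the same bound for $\psi$:
\begin{equation}\label{track}
\rho\,\E[W_{\bar t}+W'_{\bar t}]\le C\eps^2+\tfrac1{25}\E\|G_{\bar t}\|^2.
\end{equation}

\emph{Descent.} By Lemma~\ref{stab}, $\hat F_\gamma$ is $8\rho$-smooth. Since $\eta\le1/(16\rho)$,
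\[
\hat F_\gamma(x_{t+1})\le\hat F_\gamma(x_t)+\frac\eta2\|G_t-\nabla\hat F_\gamma(x_t)\|^2-\frac\eta2\|\nabla\hat F_\gamma(x_t)\|^2-\frac\eta4\|G_t\|^2.
\]
Moreover, $\|G_t-\nabla\hat F_\gamma(x_t)\|^2\le8\rho(W_t+W_t')$. Both $\Phi-\hat\Phi$ and $\Psi-\hat\Psi$ take values in $[0,\eps^2/(2\rho)]$. As $x_T=x_0$, it follows that $\hat F_\gamma(x_T)-\inf\hat F_\gamma\le\Delta+\eps^2/\rho$. The choice of $T$ gives $2(\Delta+\eps^2/\rho)/(\eta T)\le160\eps^2$. Averaging the descent inequality and using \eqref{track}, we get
\[
\E\Big[\|\nabla\hat F_\gamma(x_{\bar t})\|^2+\tfrac12\|G_{\bar t}\|^2+\rho(W_{\bar t}+W'_{\bar t})\Big]\le160\eps^2+9\rho\,\E[W_{\bar t}+W'_{\bar t}]\le C\eps^2+\tfrac9{25}\E\|G_{\bar t}\|^2.
\]
Since $9/25<1/2$, this proves the stated bound for the regularized problem.

\emph{Removing the regularizer.} The functions $\Phi+\rho\|\cdot-x\|^2$ and $\hat\Phi+\rho\|\cdot-x\|^2$ are $\rho$-strongly convex, and their difference lies in $[0,\eps^2/(2\rho)]$. Adding the quadratic growth inequalities at their minimizers gives
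\[
\rho^2\|\prox_{\gamma\Phi}(x)-\prox_{\gamma\hat\Phi}(x)\|^2\le\eps^2/2.
\]
The same holds for $\Psi$, so $\|\nabla F_\gamma-\nabla\hat F_\gamma\|\le4\eps$. This proves the first claim.

If $\eps^2\le\min\{M_x^2,\brho\Delta\}$, the smallest admissible $T$ is $O(\N(\eps))$. Replacing $\eps$ by $c\eps$ changes $\bmu$, $\brho$ and $\N$ by at most constant factors. The second claim follows from \eqref{crit}.\qed

\section{Lower Bound}
We first isolate the properties of a hard function. We then construct two such functions, one for each term of $\N(\eps)$, hide their coordinates, and rescale.

\begin{definition}\label{chain}
Let $K\ge4$ and $m=N+N'$ be even. Let $f(\xi,\omega)$ be a continuous function of $\xi\in\R^N$ and $\omega$ in the unit ball of $\R^{N'}$, where $N'=0$ is allowed. Arrange the $m$ coordinates in positions $1,\dots,m$, and put $V(\xi)=\max_\omega\{f(\xi,\omega)-\frac12\|\omega\|^2\}$. We call $f$ a \textbf{$(K,m,\Lambda_x,\Lambda_y)$-chain}, where $\Lambda_x,\Lambda_y\ge1$, if the following hold for some $\tau>0$.
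\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item $f(\cdot,\omega)$ is $C$-weakly convex and $\Lambda_x$-Lipschitz. The function $f(\xi,\cdot)$ is concave and $C^1$, with $\|\nabla_\omega f\|\le\Lambda_y$. The map $\nabla_\omega f(\cdot,\omega)$ is $C$-Lipschitz.
\item $V(0)-\inf V\le CK$.
\item Let $\Omega_k$ be the relatively open set on which all coordinates in positions $\ge k$ lie in $(-\tau,\tau)$. On $\Omega_k$, the function $f$ does not depend on the coordinates in positions $>k$.
\item If all coordinates of $\xi$ in positions $>m/2$ lie in $(-\tau,\tau)$ and $\|\xi'-\xi\|\le\sqrt K/4$, then $\dist(0,\partial V(\xi'))\ge c$.
\item $\inf\{\langle g,\xi\rangle:\xi\in\R^N,\ g\in\partial V(\xi)\}>-\infty$.
\end{enumerate}
\end{definition}

\subsection{Tail Functions}
Put $\Gamma=\sqrt{\log_2K}\ge\sqrt2$. Let $H(r)=r^2/2$ for $0\le r\le\Gamma$ and $H(r)=\Gamma r-\Gamma^2/2$ for $r\ge\Gamma$. Then $r-\frac12\le H(r)\le r^2/2$. For $\xi\in\R^N$ and $1\le i\le N+1$, define
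\[
e_i(\xi)=\big((\xi_j-\tau)_+\mathbf 1_{j\ge i}\big)_{j\le N},\quad r_i=\|e_i\|,\quad H_i=H(r_i),\quad Q(\xi)=\big\|\big((-\xi_j-\tau)_+\big)_{j\le N}\big\|.
\]
The function $r_i$ is the distance to a convex set, and $H_i$ is the Moreau envelope of $\Gamma r_i$ with parameter $1$. Hence $H_i$ is $1$-smooth, with $\nabla H_i=\min\{1,\Gamma/r_i\}e_i\ge0$ and $\|\nabla H_i\|\le\Gamma$. Since $rH'(r)-H(r)\le\Gamma^2/2$,
\begin{equation}\label{radial}
\langle\nabla H_i(\xi),\xi\rangle\le H_i(\xi)+\Gamma^2/2+\tau\Gamma\sqrt N.
\end{equation}
The function $Q$ is the distance to the set $\{\xi\ge-\tau\}$. Every $q\in\partial Q(\xi)$ satisfies $q\le0$ and $\langle q,\xi\rangle\ge0$, and $\|q\|=1$ if $Q(\xi)>0$.

\begin{lemma}\label{tails}
Let $\alpha_i\ge0$, with $\alpha_i=0$ unless $\frac14\le r_i(\xi)\le2K$. Then $\|\sum_i\alpha_i\nabla H_i(\xi)\|\ge\frac1{10}\sum_i\alpha_i$.
\end{lemma}
\begin{proof}
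For $k\ge0$, let group $k$ consist of the indices with $\alpha_i>0$ and $2^{k-2}\le r_i<2^{k-1}$. At most $\log_2K+4\le3\Gamma^2$ groups are nonempty. For such a group, let $\beta_k$ be its total weight, let $i_k$ be its largest index, and put $d_k=\|\nabla H_{i_k}\|=\min\{r_{i_k},\Gamma\}$.

Each $i$ in group $k$ has $e_i\ge e_{i_k}$ and $r_i\le2r_{i_k}$, so $\nabla H_i\ge\frac12\nabla H_{i_k}$. All these vectors are nonnegative. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_i\alpha_i\nabla H_i\Big\|^2\ge\frac14\sum_k\beta_k^2d_k^2\ge\frac{(\sum_k\beta_k)^2}{4\sum_kd_k^{-2}}.
\]
Finally, $\sum_kd_k^{-2}\le\sum_{k\ge0}4^{2-k}+3<25$.
\end{proof}

\subsection{The Primal Chain}
\begin{lemma}\label{primal}
For every integer $n\ge1$ and even $K\ge4$, there is a $(K,nK,C(\sqrt n+\Gamma),1)$-chain with $N'=0$.
\end{lemma}
\begin{proof}
Take $N=nK$ with the natural order, $\tau=1/(4n^{3/2})$, and
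\[
f=V=\max\{-K,A_1,\dots,A_N\}+Q,\qquad A_i(\xi)=-\frac in-\sqrt n\,\xi_i-H_{i+1}(\xi).
\]
Properties (H1) and (H2) are immediate. On $\Omega_k$, the functions $Q$ and $H_i$ do not depend on $\xi_k,\dots,\xi_N$. For $i>k$ we have $A_i-A_k<-1/n+2\sqrt n\,\tau<0$ there. This gives (H3). By \eqref{radial}, $\langle\nabla A_i,\xi\rangle-A_i$ is bounded below. Since an active $A_i$ is at least $-K$, (H5) follows.

Let $\xi,\xi'$ be as in (H4). Some $i\in(N/2,N/2+n]$ has $\sqrt n|\xi_i'-\xi_i|\le\sqrt K/4$. For this index $r_{i+1}(\xi')\le\sqrt K/4$, so
\[
A_i(\xi')\ge-\frac K2-\frac54-\frac{\sqrt K}4-\frac K{32}>-K.
\]
It therefore suffices to bound the subgradients at a point $\xi$ where $\max_iA_i=-v>-K$. Such a subgradient has the form
\[
g=-\sum_i\alpha_i(\sqrt n\,\mathbf e_i+\nabla H_{i+1})+q.
\]
Here $\alpha$ is a probability vector on the active indices, $\mathbf e_i$ is the $i$th basis vector, and $q\in\partial Q(\xi)$. All terms are nonpositive vectors, so there is no cancellation.

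If $Q(\xi)>0$, then $\|g\|\ge1$. Otherwise $\xi\ge-\tau$. Every active index then satisfies $H_{i+1}\le K+\frac14$, and hence $r_{i+1}\le2K$. Let $J$ be the set of active indices with $r_{i+1}<1$. If $J$ has weight at most $\frac12$, Lemma~\ref{tails} gives $\|g\|\ge\frac1{20}$.

Suppose that $J$ has weight more than $\frac12$. Every $i\in J$ has $i/n\le v+\frac14$, so at most $\frac94n+1$ members of $J$ have $i/n\ge v-2$. Each remaining member has $\sqrt n\,\xi_i>\frac32$, and so $(\xi_i-\tau)_+^2>1/n$. If $i_0$ is the smallest remaining member, all the others contribute to $r_{i_0+1}^2<1$. Hence at most $n$ members remain, and $|J|\le5n$. It follows that $\|g\|^2\ge n\sum_{i\in J}\alpha_i^2\ge\frac1{20}$.
\end{proof}

\subsection{The Dual Chain}
In the next construction, each primal coordinate becomes visible only after a block of $n+2$ dual coordinates has been found. The primal Lipschitz constant and the coupling constant do not grow with $n$.

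\begin{lemma}\label{dual}
For every integer $n\ge1$ and even $K\ge4$, there is a $(K,K(n+3),C\Gamma,C\sqrt n)$-chain.
\end{lemma}
\begin{proof}
Take $\xi\in\R^K$ and $\omega=(\omega_{i,j})$ with $1\le i\le K$ and $0\le j\le n+1$. The coordinates are ordered in blocks $i=1,\dots,K$, and block $i$ is $\omega_{i,0},\dots,\omega_{i,n+1},\xi_i$. Put $\kappa=1/(40(n+2))$ and $\tau=\kappa/(8\sqrt n)$. The function $f$ has three parts.

\emph{The base.} Let $A=\max\{-K,A_1,\dots,A_K\}+Q$, where now $A_i=-i-H_i$. It is $1$-weakly convex and $(\Gamma+1)$-Lipschitz, and all its subgradients are nonpositive.

\emph{The coupling.} Fix smooth monotone functions $\chi_1,\chi_2,\chi_3:\R\to[0,1]$ such that
\begin{itemize}
\item $\chi_1=0$ on $(-\infty,\frac34]$ and $\chi_1=1$ on $[1,\infty)$;
\item $\chi_2=1$ on $(-\infty,\frac1{16}]$ and $\chi_2=0$ on $[\frac14,\infty)$;
\item $\chi_3'\ge\frac14$ on $[-1,1]$ and $\chi_3'=0$ outside $[-2,2]$.
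\end{itemize}
With the convention $\chi_1(\xi_0)=1$, define
\[
w_i(\xi)=\chi_1(\xi_{i-1})\chi_2(r_i^2),\qquad h(\xi,\omega)=\sum_{i=1}^Kw_i(\xi)\big[\omega_{i,0}-\chi_3(\xi_i)(\omega_{i,n+1}-\tau)_+^2\big].
\]
The map $\nabla r_i^2=2e_i$ is $2$-Lipschitz, and it has norm at most $1$ on the support of $w_i$. So $\nabla w_i$ is bounded and Lipschitz with universal constants.

On the support of $w_i$, every $j\ge i$ has $\xi_j\le\frac12+\tau<\frac34$. The closed supports of the $w_i$ are therefore pairwise disjoint, and locally $h$ has at most one nonzero term. Consequently, for $\|\omega\|\le1$, both partial gradients of $h$ are bounded by a universal constant $C_h$ and are $C$-Lipschitz in $\xi$. Also, $h$ is concave in $\omega$.

\emph{The penalty.} For a vector $a$, let $\smax(a)=\max_\alpha\{\langle\alpha,a\rangle-\frac\kappa4\|\alpha\|^2\}$, where $\alpha$ ranges over probability vectors. This function is convex and $C^1$, its gradient is the optimal $\alpha$, and $\max a-\kappa/4\le\smax(a)\le\max a$. By the optimality conditions, an entry smaller than $\max a-\kappa/2$ has weight zero, so deleting it does not change the value.

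Put $\beta_j=\sqrt n$ for $j\le n$ and $\beta_{n+1}=1$. Let $\pen(\omega)$ be the $\smax$ of the vector with entries
\[
0\qquad\text{and}\qquad a_{i,j}=\omega_{i,0}-\beta_j\omega_{i,j}-j\kappa\quad(1\le i\le K,\ 1\le j\le n+1).
\]
It is convex, $C^1$ and $\sqrt{n+1}$-Lipschitz.

Now define
\[
f(\xi,\omega)=C_*A(\xi)+h(\xi,\omega)-\pen(\omega),\qquad C_*=10(C_h+1).
\]
Property (H1) follows from the bounds above. We have $V=C_*A+S$, where
\begin{equation}\label{S}
S(\xi)=\max_{\|\omega\|\le1}\big\{h(\xi,\omega)-\pen(\omega)-\tfrac12\|\omega\|^2\big\}\in[0,2].
\end{equation}
This gives (H2). The maximizer $\omega^*$ is unique. By Danskin's theorem, $S$ is $C^1$ with $\nabla S(\xi)=\nabla_\xi h(\xi,\omega^*)$, so $\|\nabla S\|\le C_h$. The derivative $\partial h/\partial\xi_j$ vanishes unless $|\xi_j|\le2$, so $|\langle\nabla S,\xi\rangle|\le2C_h\sqrt K$. The term $A$ is treated by \eqref{radial} as in Lemma~\ref{primal}, and (H5) follows.

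\emph{Proof of (H3).} Let position $k$ lie in block $i$, and work on $\Omega_k$. Then $|\xi_j|<\tau$ for $j\ge i$. Hence $A,w_1,\dots,w_i$ do not depend on these coordinates, and $w_j=0$ for $j>i$. If position $k$ is $\xi_i$, the first $i$ brackets in $h$ involve only positions $\le k$. Otherwise $|\omega_{i,n+1}|<\tau$, so the $i$th bracket equals $\omega_{i,0}$, and the same conclusion holds.

Next consider an entry $a_{i',j'}$ for which $\omega_{i',j'}$ is in a position $>k$. If $\omega_{i',0}$ is in a position $\ge k$, then $a_{i',j'}<2\sqrt n\,\tau-\kappa=-\frac34\kappa$. If not, then $i'=i$ and position $k$ is $\omega_{i,j}$ with $1\le j<j'$. In that case $a_{i,j'}-a_{i,j}<-\frac34\kappa$. Either way the entry can be deleted, which proves (H3).

\emph{Proof of (H4).} For $\xi,\xi'$ as in (H4), we have $r_{K/2+1}(\xi')\le\sqrt K/4$. Thus $A_{K/2+1}(\xi')\ge-K/2-1-K/32>-K$. So it suffices to bound the subgradients at a point $\xi$ where $\max_iA_i>-K$. At such a point every active index has $H_i<K$, and hence $r_i\le2K$.

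Suppose that $Q(\xi)>0$, or that all active indices have $r_i\ge\frac14$. Then $\dist(0,\partial A(\xi))\ge\frac1{10}$, in the second case by Lemma~\ref{tails}. Therefore $\dist(0,\partial V(\xi))\ge C_*/10-C_h=1$.

In the remaining case, $\xi\ge-\tau$ and some active $i$ has $r_i<\frac14$. In particular $|\xi_i|\le1$. If $i>1$, the inequality $A_{i-1}\le A_i$ gives $H_{i-1}\ge1$, so $r_{i-1}^2\ge2$. Then $(\xi_{i-1}-\tau)_+^2=r_{i-1}^2-r_i^2>1$. Hence $w_i=1$ near $\xi$, all other $w_j$ vanish near $\xi$, and
\[
\frac{\partial S}{\partial\xi_i}(\xi)=-\chi_3'(\xi_i)(\omega^*_{i,n+1}-\tau)_+^2.
\]
To bound $\omega^*_{i,n+1}$, evaluate the objective in \eqref{S} at the point with $\omega_{i,0}=\omega_{i,n+1}=\frac15$, $\omega_{i,j}=1/(5\sqrt n)$ for $1\le j\le n$, and all other coordinates zero. There $\pen\le0$, so
\[
S(\xi)\ge\tfrac15-\tfrac1{25}-\tfrac3{50}=\tfrac1{10}.
\]
On the other hand, $h\le\omega_{i,0}$ and $\pen\ge a_{i,n+1}-\kappa/4$. These give
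\[
S(\xi)\le\omega^*_{i,n+1}+(n+2)\kappa=\omega^*_{i,n+1}+\tfrac1{40}.
\]
As $\tau\le\frac1{40}$, we conclude that $\omega^*_{i,n+1}-\tau\ge\frac1{20}$. The subgradients of $A$ are nonpositive, so every element of $\partial V(\xi)$ has $i$th coordinate at most $-1/1600$.
\end{proof}

\subsection{Hiding the Coordinates}
\begin{lemma}\label{hide}
Given a $(K,m,\Lambda_x,\Lambda_y)$-chain and $B\ge1$, there is a finite family of functions $\phi_\pi$ on $\R^{d_x}\times\Y$ with the following properties. Here $\Y$ is a unit ball, or $\{0\}$ if $N'=0$, and $F_\pi=\max_{y\in\Y}\phi_\pi(\cdot,y)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\phi_\pi(\cdot,y)$ is $C$-weakly convex and $C\Lambda_x$-Lipschitz. The function $\phi_\pi(x,\cdot)$ is $1$-strongly concave and $C^1$, with $\|\nabla_y\phi_\pi\|\le C\Lambda_y$. The map $\nabla_y\phi_\pi(\cdot,y)$ is $C$-Lipschitz, and $F_\pi(0)-\inf F_\pi\le CK$.
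\item For every algorithm with at most $m/2$ rounds of $B$ queries, there is a $\pi$ such that, with probability at least $\frac12$, every $x'$ with $\|x'-\hat x\|\le\sqrt K/4$ satisfies $\dist(0,\partial F_\pi(x'))\ge c_*$. The constant $c_*\in(0,1]$ is universal.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each of the $m$ coordinates by a copy of $\R^d$, so that $x\in(\R^d)^N$ and $y\in(\R^d)^{N'}$. For $\pi\in\{1,\dots,d\}^m$, let $x_\pi\in\R^N$ and $y_\pi\in\R^{N'}$ be obtained by selecting entry $\pi_j$ from the copy in position $j$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. For $R\ge\Lambda_x+\sqrt K$, put $\Pi(x)=\chi(\|x\|/R)x$. Then $\|\Pi\|\le3R$. For a universal $C_\Pi$, the Jacobian $D\Pi$ has norm at most $C_\Pi$ and is $(C_\Pi/R)$-Lipschitz. With $\Lambda=C_\Pi\Lambda_x+1$, define
\[
\phi_\pi(x,y)=f(\Pi(x)_\pi,y_\pi)-\tfrac12\|y\|^2+\Lambda(\|x\|-R)_+.
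\]
The unselected entries of the maximizing $y$ are zero, so
\[
F_\pi(x)=V(\Pi(x)_\pi)+\Lambda(\|x\|-R)_+.
\]
Composing $f$ with $\Pi$ gives weak convexity modulus at most $CC_\Pi^2+\Lambda_xC_\Pi/R$, which is bounded by a universal constant. The rest of (a) follows directly from (H1) and (H2).

\emph{Information.} Fix the seed, take $\pi$ uniform, and assume that exactly $m/2$ rounds are used. Regard $(\hat x,0)$ as the query of round $m/2+1$. Let $\phi^{(k)}_\pi$ be $\phi_\pi$ with the arguments of $f$ in positions $>k$ set to zero. It depends only on $\pi_1,\dots,\pi_k$.

Consider a virtual run in which round $k$ is answered using $\phi_\pi^{(k)}$; the algorithm is extended arbitrarily to inconsistent answers. A query $(x,y)$ in round $k$ of this run is independent of $\pi_k,\dots,\pi_m$. At most $(9R^2+1)/\tau^2$ entries of $(\Pi(x),y)$ have absolute value $\tau$ or more.

Call $\pi$ good if $(\Pi(x)_\pi,y_\pi)\in\Omega_k$ for every $k\le m/2+1$ and every query $(x,y)$ of round $k$. By a union bound, $\pi$ fails to be good with probability at most $Bm^2(9R^2+1)/(\tau^2d)$. This is at most $\frac12$ for large $d$.

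If $\pi$ is good, (H3) shows that $\phi_\pi=\phi^{(k)}_\pi$ near each query of round $k$. By induction on $k$, the real run then equals the virtual one. Averaging over the seed gives a fixed $\pi$ for which, with probability at least $\frac12$, all coordinates of $\Pi(\hat x)_\pi$ in positions $>m/2$ lie in $(-\tau,\tau)$.

\emph{Stationarity.} Work on this event, and let $\|x'-\hat x\|\le\sqrt K/4$. If $\|x'\|>R$, every subgradient of $F_\pi$ at $x'$ has norm at least $\Lambda-C_\Pi\Lambda_x=1$.

If $\|x'\|\le R$, then $\Pi$ is the identity near $x'$ and at $\hat x$. A subgradient at $x'$ is the sum of a vector $g\in\partial V(x'_\pi)$, placed in the selected entries, and $\sigma x'$ with $0\le\sigma\le\Lambda/R$. By (H4) and (H5), its squared norm is at least
\[
\|g\|^2+2\sigma\langle g,x'_\pi\rangle\ge c^2-2\Lambda B_0/R,
\]
where $B_0<\infty$ depends only on the chain. Choosing $R$ large, and then $d$ large, proves (b).
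\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
Put $\bar\eps=8\eps/c_*$, $x_0=0$, and $\psi=0$ on $\Z=\{0\}$. Apply Lemma~\ref{hide} to one of the two chains. For $\rho',\mu'>0$, define
\[
\phi(x,y)=\frac{\bar\eps^2}{\rho'}\,\phi_\pi\Big(\frac{\rho'x}{\bar\eps},\frac{\sqrt{\rho'\mu'}\,y}{\bar\eps}\Big)
\]
on the correspondingly scaled dual set. This function is $\mu'$-strongly concave in $y$. For a universal $C_1\ge2$, its other parameters are bounded as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Primal chain & Dual chain\\
\midrule
Weak convexity modulus & $C_1\rho'$ & $C_1\rho'$\\
$F(0)-\inf F$ & $C_1K\bar\eps^2/\rho'$ & $C_1K\bar\eps^2/\rho'$\\
Subgradients in $x$ & $C_1(\sqrt n+\Gamma)\bar\eps$ & $C_1\Gamma\bar\eps$\\
Gradients in $y$ & $0$ & $C_1\bar\eps\sqrt{n\mu'/\rho'}$\\
Lipschitz constant of $\nabla_y\phi(\cdot,y)$ & $0$ & $C_1\sqrt{\rho'\mu'}$\\
Diameter of $\Y$ & $0$ & $C_1\bar\eps/\sqrt{\rho'\mu'}$\\
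\bottomrule
\end{tabular}
\end{center}
In both cases we will choose $\rho'\in[\brho/C_1^2,\rho/C_1]$. Let $K$ be the largest even integer not exceeding $\rho'\Delta/(C_1\bar\eps^2)$. For small $c_0$, condition \eqref{range} gives $K\ge4$ and $C_1\Gamma\bar\eps\le M_x/2$. Since $\psi=0$, we have $F_\gamma\le F$ and $\inf F_\gamma=\inf F$. So Assumption~\ref{ass}(iv) holds.

\emph{Failure within $m/2$ rounds.} Put $\delta_0=\bar\eps\sqrt K/(4\rho')$, and note that $\delta_0\gtrsim\sqrt{\Delta/\rho}$. By Lemma~\ref{hide}(b), for some $\pi$ and with probability at least $\frac12$, all subgradients of $F$ within distance $\delta_0$ of $\hat x$ have norm at least $8\eps$.

Suppose that $\hat x$ were nearly $(\delta_0/8,\eps)$-critical. By Markov's inequality, with probability at least $\frac34$ there would be a subgradient of norm less than $8\eps$ within distance $\delta_0$ of $\hat x$. This is a contradiction. It remains to choose the parameters and compute $m$.

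\emph{The first term.} Use the primal chain with $\rho'=\rho/C_1$ and $n=\lfloor M_x^2/(2C_1\bar\eps)^2\rfloor\ge1$. Assumption~\ref{ass} holds, and $m=nK\gtrsim\rho\Delta M_x^2/\eps^4$.

\emph{The second term.} Use the dual chain with $\rho'=\brho/C_1^2$. Let $\nu_0=\sqrt{\brho\bmu}=\min\{\sqrt{\rho\bmu},L\}$. By \eqref{rate} and \eqref{range}, we have $\eps/D\le\nu_0\le L$, and the interval $[C_1\bar\eps/D,\,L/C_1]$ is nonempty. Let $\nu$ be the point of this interval closest to $\nu_0$. Then $\nu_0/C_1\le\nu\lesssim\nu_0$.

Set $\mu'=\nu^2/\rho'$, so that $\bmu\le\mu'\lesssim\bmu$. Since $\sqrt{\rho'\mu'}=\nu$, the requirements involving $\mu$, $L$ and $D$ all hold. Let
\[
n=\Big\lfloor\frac{\rho'M_y^2}{C_1^2\bar\eps^2\mu'}\Big\rfloor.
\]
If $n\ge1$, then Assumption~\ref{ass} holds and
\[
m\ge nK\gtrsim\frac{\brho M_y^2}{\bmu\eps^2}\cdot\frac{\brho\Delta}{\eps^2},
\]
which is the second term of $\N(\eps)$. If $n=0$, that term is $O(\brho\Delta/\eps^2)$. Since $\eps\lesssim M_x$, it is then at most a constant times the first term.

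Thus one of the two chains has $m/2\ge c_1\N(\eps)$ for a universal $c_1$. Decreasing $c_1$ if necessary, we also have $\delta_0/8\ge c_1\sqrt{\Delta/\rho}$. This proves the main claim.

Finally, take $c_0\le c_1^2$, so that $\eps/\rho\le c_1\sqrt{\Delta/\rho}$. Then $\hat x$ is not nearly $(\eps/\rho,\eps)$-critical. If $\E\|\nabla F_\gamma(\hat x)\|\le\eps$ held, the choice $x'=\prox_{\gamma F}(\hat x)$ and $x''=\hat x$ would make $\hat x$ nearly $(\eps/(2\rho),\eps)$-critical, which has just been excluded.\qed

\end{document}
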